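\documentclass[leqno,11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\ch{\operatorname{ch}}
\newcommand\rk{\operatorname{rk}}
\newcommand\cO{\mathcal O}
\newcommand\sHom{\mathcal{H}om}
\newcommand\PP{\mathbb P}
\newcommand\Z{\mathbb Z}
\newcommand\tD{\widetilde{\Delta}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title{An effective restriction theorem without wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feyzbakhsh's effective restriction theorem for slope-stable reflexive sheaves $E$ on a smooth complex projective variety.

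The proof also removes the rank-dependent hypothesis of that theorem. The remaining bound is sharp for bundles of rank two on the plane.

The argument rests on one linear function of the Chern character. It vanishes on $E$ and $E(-D)$, and the classical Bogomolov inequality makes it non-negative on the elementary modifications between them.
\end{abstract}

\maketitle

\section{Introduction}

Bogomolov \cite{Bog93} and Langer \cite{La04} gave explicit degrees beyond which a slope-stable bundle stays stable on every smooth, or normal, hypersurface. Feyzbakhsh \cite{Fey} used wall-crossing in the derived category to obtain a bound which applies to all irreducible hypersurfaces, and which improves when the sheaf is far from being unstable. In this paper we prove her theorem, under a weaker hypothesis, by a direct argument with coherent sheaves.

Throughout, $H$ is an ample divisor on a smooth complex projective variety $X$, and $n=\dim X\geq 2$. A coherent sheaf $F$ of positive rank has slope\footnote{The factor $H^n$ is missing from the definition of $\mu$ in \cite[Section 2]{Fey}, but it is present in the proofs and in the estimate for $\delta(E)$ there. The theorem needs it; see Remark \ref{rem.normalisation}.} and normalised discriminant
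\begin{equation*}
\mu(F)\coloneqq\frac{\ch_1(F).H^{n-1}}{\rk(F)H^n},\qquad
\tD(F)\coloneqq\mu(F)^2-\frac{2\ch_2(F).H^{n-2}}{\rk(F)H^n}.
\end{equation*}
Following \cite{Fey}, we measure the stability of a $\mu$-stable torsion-free sheaf $E$ by the largest number $\delta(E)$ such that
\begin{align}
\mu(A)&\leq\mu(E)-\delta(E)&&\text{for all subsheaves $0\neq A\subset E$ with $\mu(A)<\mu(E)$,}\label{sub}\\
\mu(B)&\geq\mu(E)+\delta(E)&&\text{for all quotients $E\twoheadrightarrow B$ with $0<\rk B<\rk E$.}\label{quot}
\end{align}
These slopes have bounded denominators, so $0<\delta(E)<\infty$.

\begin{Thm}\label{thm.main}
Suppose that $E$ is reflexive and $\mu$-stable of rank $r>0$, and that $D\in|kH|$ is an irreducible divisor, possibly singular or non-reduced. If
\begin{equation}\label{hyp}
k\geq 2\sqrt{\tD(E)}\qquad\text{and}\qquad
\frac k2+\sqrt{\frac{k^2}{4}-\tD(E)}\ \geq\ \frac{\tD(E)}{\delta(E)}\,,
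\end{equation}
then $E|_D$ is $\mu$-semistable. If in addition the second inequality is strict, then $E|_D$ is $\mu$-stable.
\end{Thm}

Stability on $D$ is recalled in Section \ref{sec.background}. The first inequality in \eqref{hyp} says only that the square root in the second is real. In \cite[Theorem 1.1]{Fey} the coefficient $2$ is replaced by the larger number $(r+2)/\sqrt{r+1}$, so Theorem \ref{thm.main} contains both assertions of that result.

\subsection*{Explicit bounds}
In rank at least two a single inequality suffices.

\begin{Cor}\label{cor.explicit}
Let $E$ be a $\mu$-stable reflexive sheaf of rank $r\geq2$, and let $0<t\leq\delta(E)$. For an irreducible divisor $D\in|kH|$, the sheaf $E|_D$ is $\mu$-(semi)stable as soon as
\begin{equation}\label{explicit}
k\ >\,(\geq)\ t+\frac{\tD(E)}{t}\,.
\end{equation}
One may always take $t=\frac1{H^nr(r-1)}$. If $H^n$ divides $H'.H^{n-1}$ for every divisor $H'$, one may take $t=\frac1{r(r-1)}$.
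\end{Cor}

The first choice of $t$ gives the variant of Langer's theorem in \cite[Corollary 4.4]{Fey}. The second gives the bound of \cite[Proposition 4.6]{Fey} which is applied there to Mercat's conjecture. In \cite{Fey} each of them requires a further analysis of walls. Example \ref{ex.sharp} shows that \eqref{explicit} is sharp.

\subsection*{Method of the proof of Theorem \ref{thm.main}}
Let $\varepsilon$ be the smaller root of $x(k-x)=\tD(E)$, and put $a=\mu(E)-k+\varepsilon$ and $b=\mu(E)-\varepsilon$. In the expression
\begin{equation*}
\lambda(F)=\rk(F)\Big(\big(\mu(F)-a\big)\big(b-\mu(F)\big)+\tD(F)\Big)
\end{equation*}
the terms $\mu(F)^2$ cancel, so $\lambda$ is additive on short exact sequences. It vanishes on $E$ and $E(-D)$, and hence on $E|_D$. Semistability of $E|_D$ therefore amounts to $\lambda(G)\geq0$ for the kernels $G$ of the maps from $E$ onto pure quotients of $E|_D$. The hypothesis \eqref{hyp} puts the Harder--Narasimhan slopes of $G$ in the interval $[a,b]$. By the Bogomolov inequality, $\lambda$ is then non-negative on each Harder--Narasimhan factor, and we add up.

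\subsection*{Related work}
The proof in \cite{Fey} uses the weak stability conditions of \cite{BMT,BMS}, their wall and chamber structure, the large volume limit, and estimates for the walls of $E$ and $E(-D)[1]$. We need only the classical Bogomolov inequality, on which that theory is built. Our function does come from her picture: $\lambda=0$ is the line joining the classes of $E$ and $E(-D)$ in \cite[Section 4]{Fey}, and $a,b$ are the numbers $b_2,b_1$ there. The wall-crossing method has been extended by Kopper \cite{Kop} and Xu \cite[Lemma 4.1]{Xu}, among others; we do not recover those extensions.

The closest earlier argument is Langer's proof of \cite[Theorem 5.2]{La04}, which refines that of Bogomolov \cite{Bog93}, \cite[Section 7.3]{HL}. The use of the kernel $G$ is Bogomolov's idea. Our Proposition \ref{prop.slopes} is Langer's estimate for the extreme slopes of $G$, with $\delta(E)$ in place of a universal lower bound. The rest of Langer's proof has four steps:
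\begin{enumerate}
\item[(i)] compute the discriminant of $G$ from the rank and degree of $E/G$ on a normal divisor $D$;
\item[(ii)] expand it again along the Harder--Narasimhan filtration, which produces a sum over pairs of factors;
\item[(iii)] bound that sum by a numerical lemma, to get a Bogomolov inequality for unstable sheaves \cite[Lemma 1.4 and Theorem 5.1]{La04};
\item[(iv)] insert the slope estimates and cancel the terms involving the rank of $E/G$.
\end{enumerate}
This scheme is also followed in \cite[Proposition 4.1]{HT} and \cite[Section 3.2]{La22}, and recently on normal varieties in \cite[Theorem 3.9]{La24} and \cite[Theorem 5.7]{La26}. Rerun with $\delta(E)$ and $\tD$, it would lead to \eqref{explicit} too. The contribution of this paper is to replace all four steps by the additivity of $\lambda$. In particular, the discriminant of $G$ never appears, and $D$ need not be normal or reduced. Summing $(x-a)(b-x)\geq0$ is also the familiar device behind the Bhatia--Davis bound on a variance \cite{BD}. Unlike Langer, we treat neither positive characteristic nor singular $X$.

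\section{Slope stability and the Bogomolov inequality}\label{sec.background}

This section fixes notation and states the standard facts we use; our reference is \cite{HL}. Besides the rank, a coherent sheaf $F$ on $X$ has the additive invariants
\begin{equation*}
d(F)\coloneqq\frac{\ch_1(F).H^{n-1}}{H^n},\qquad e(F)\coloneqq\frac{2\ch_2(F).H^{n-2}}{H^n}.
\end{equation*}
In positive rank, $\mu=d/\rk$ and $\tD=\mu^2-e/\rk$. Twisting by $\cO_X(-kH)$ lowers $\mu$ by $k$ and does not change $\tD$. If $T$ is a torsion sheaf, then $\ch_1(T)$ is the sum of the prime divisors in its support, each weighted by the length of $T$ at its generic point. Hence $d(T)\geq0$, and $d(T)>0$ exactly when $\dim T=n-1$. In that case we put
\begin{equation*}
\nu(T)\coloneqq e(T)/d(T).
\end{equation*}

A torsion-free sheaf $F$ is $\mu$-(semi)stable if $\mu(A)<(\leq)\ \mu(F)$ whenever $A\subset F$ and $0<\rk A<\rk F$. Every non-zero torsion-free sheaf has a Harder--Narasimhan (HN) filtration, whose factors are torsion-free and $\mu$-semistable with strictly decreasing slopes \cite[Section 1.6]{HL}.

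\begin{Thm}[Bogomolov inequality]\label{thm.bog}
If $F$ is torsion-free and $\mu$-semistable, then $\tD(F)\geq0$.
\end{Thm}

This is the inequality $\big(\ch_1(F)^2-2\rk(F)\ch_2(F)\big).H^{n-2}\geq0$ of \cite{Bog79}, \cite[Theorem 7.3.1]{HL}, combined with the Hodge index inequality $(\ch_1(F).H^{n-1})^2\geq H^n\,(\ch_1(F)^2.H^{n-2})$. A proof that uses no restriction theorem is given in \cite[Theorem 3.13 and Appendix]{La22}.

For a coherent sheaf $Q$ on a divisor $D\in|kH|$, write $\chi(Q(mH))=\sum_i\alpha_i(Q)\,m^i/i!$. As in \cite[Section 1.2]{HL} and \cite[Section 2]{Fey}, its slope on $D$ is
\begin{equation}\label{slopeD}
\mu_D(Q)\coloneqq\alpha_{n-1}(\cO_D)\,\frac{\alpha_{n-2}(Q)}{\alpha_{n-1}(Q)}-\alpha_{n-2}(\cO_D)
\end{equation}
if $\dim Q=n-1$, and $\mu_D(Q)\coloneqq+\infty$ otherwise.

\begin{Def}
A sheaf $M$ of dimension $n-1$ on $D$ is $\mu$-(semi)stable if $\mu_D(M)<(\leq)\ \mu_D(M/F)$ for every subsheaf $0\neq F\subsetneq M$.
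\end{Def}

We identify sheaves on $D$ with their push-forwards. All Chern characters are taken on $X$.

\section{Elementary modifications}\label{sec.modifications}

From now on $E$ is a $\mu$-stable reflexive sheaf of rank $r>0$, $\delta=\delta(E)$, and $D\in|kH|$ with $k>0$. Subsheaves of $E|_D=E/E(-D)$ correspond to sheaves $G$ with $E(-D)\subset G\subset E$. In this section we bound the HN slopes of such a sheaf.

\begin{Lem}\label{lem.basic}
\textup{(a)} Every non-zero subsheaf of $E|_D$ has dimension $n-1$.

\textup{(b)} Every sheaf $T$ of dimension $n-1$ on $X$ satisfies $d(T)\geq r\delta$.
\end{Lem}

\begin{proof}
(a) Apply $\sHom(E^\vee,-)$ to $0\to\cO_X(-D)\to\cO_X\to\cO_D\to0$. As $E=E^{\vee\vee}$, this embeds $E|_D$ in $\sHom(E^\vee,\cO_D)$, and so locally in a direct sum of copies of $\cO_D$. The claim follows because a divisor in a smooth variety has no embedded points.

(b) Choose a prime divisor $Y$ in the support of $T$, and a quotient $L$ of $E|_Y$ of rank one on $Y$. Then $0<d(L)\leq d(T)$. The kernel of $E\twoheadrightarrow L$ has slope $\mu(E)-d(L)/r$, so $d(L)/r\geq\delta$ by \eqref{sub}.
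\end{proof}

\begin{Prop}\label{prop.slopes}
Let $E(-D)\subset G\subset E$, and assume that $F=G/E(-D)$ and $Q=E/G$ both have dimension $n-1$. Then the HN factors $A_1,\dots,A_m$ of $G$ satisfy
\begin{equation*}
\mu(E)-k+\delta\ \leq\ \mu(A_i)\ \leq\ \mu(E)-\delta.
\end{equation*}
\end{Prop}

\begin{proof}
The largest slope is that of the subsheaf $A_1\subset G\subset E$. Either $\rk A_1<r$, or $A_1=G$ and $d(A_1)=d(E)-d(Q)<d(E)$. In both cases $\mu(A_1)<\mu(E)$, and \eqref{sub} gives the upper bound.

The smallest slope is that of the quotient $G\twoheadrightarrow A_m$. If $m=1$, it equals $\mu(E)-k+d(F)/r$, and Lemma \ref{lem.basic}(b) gives the lower bound. If $m>1$, let $I$ be the image of $E(-D)$ in $A_m$. Then $A_m/I$ is a quotient of $F$, so it is torsion. Hence $0<\rk I=\rk A_m<r$ and $\mu(A_m)\geq\mu(I)$. Finally, \eqref{quot} applied to $E\twoheadrightarrow I(D)$ gives $\mu(I)\geq\mu(E)-k+\delta$.
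\end{proof}

\section{Stability of the restriction}\label{sec.restriction}

This section contains the proofs of Theorem \ref{thm.main} and Corollary \ref{cor.explicit}, followed by an example. We begin by checking that $\mu_D$ and $\nu$ order sheaves in the same way, as observed in \cite[Lemma 4.1]{Fey}.

\begin{Lem}\label{lem.RR}
If $D$ is irreducible, there is a constant $c$ such that $\mu_D(Q)=\frac12kH^n\,\nu(Q)+c$ for all sheaves $Q$ of dimension $n-1$ on $D$.
\end{Lem}

\begin{proof}
Since $D$ is irreducible, $\ch_1(Q)$ is a rational multiple of $H$, namely $d(Q)H$. Riemann--Roch on $X$ then gives
\begin{equation*}
\alpha_{n-1}(Q)=d(Q)H^n,\qquad \alpha_{n-2}(Q)=\tfrac12\,e(Q)H^n-\tfrac12\,d(Q)\,K_X.H^{n-1}.
\end{equation*}
Substitute these and $\alpha_{n-1}(\cO_D)=kH^n$ in \eqref{slopeD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $\varepsilon=\frac k2-\sqrt{\frac{k^2}4-\tD(E)}$, so that $\varepsilon(k-\varepsilon)=\tD(E)$ and $k-\varepsilon>0$. The second inequality in \eqref{hyp} reads $k-\varepsilon\geq\varepsilon(k-\varepsilon)/\delta$. Thus $\varepsilon\leq\delta$, and $\varepsilon<\delta$ if that inequality is strict. Set
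\begin{equation*}
a=\mu(E)-k+\varepsilon,\qquad b=\mu(E)-\varepsilon,\qquad \lambda=(a+b)\,d-ab\,\rk-\,e.
\end{equation*}
The function $\lambda$ is additive on short exact sequences, and
\begin{equation}\label{lambda}
\lambda(A)=
\begin{cases}
\rk(A)\Big(\big(\mu(A)-a\big)\big(b-\mu(A)\big)+\tD(A)\Big)&\text{if }\rk A>0,\\[4pt]
d(A)\big(a+b-\nu(A)\big)&\text{if }\dim A=n-1.
\end{cases}
\end{equation}
The first line gives $\lambda(E)=\lambda(E(-D))=r\big(\tD(E)-\varepsilon(k-\varepsilon)\big)=0$. Hence $\lambda(E|_D)=0$, and the second line gives $\nu(E|_D)=a+b$.

Now let $Q=E|_D/F$ with $0\neq F\subsetneq E|_D$. We may assume $\dim Q=n-1$, since otherwise $\mu_D(Q)=+\infty$. By Lemma \ref{lem.basic}(a), also $\dim F=n-1$. Let $G$ be the kernel of $E\twoheadrightarrow Q$, with HN factors $A_1,\dots,A_m$. As $\lambda(E)=0$, we have $-\lambda(Q)=\lambda(G)=\sum_i\lambda(A_i)$, which by \eqref{lambda} means
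\begin{equation}\label{identity}
d(Q)\big(\nu(Q)-\nu(E|_D)\big)=\sum_{i=1}^m\rk(A_i)\Big(\big(\mu(A_i)-a\big)\big(b-\mu(A_i)\big)+\tD(A_i)\Big).
\end{equation}
By Proposition \ref{prop.slopes}, both $\mu(A_i)-a$ and $b-\mu(A_i)$ are at least $\delta-\varepsilon\geq0$. By Theorem \ref{thm.bog}, $\tD(A_i)\geq0$. Therefore $\nu(Q)\geq\nu(E|_D)$, with strict inequality if $\varepsilon<\delta$. By Lemma \ref{lem.RR} the same holds for $\mu_D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.explicit}]
Lemma \ref{lem.basic}(b) for $T=\cO_D$ gives $t\leq\delta\leq k/r\leq k/2$. Condition \eqref{explicit} says that $\tD(E)<(\leq)\ t(k-t)$. In particular $\tD(E)\leq k^2/4$, so the number $\varepsilon\leq k/2$ above is defined. Since $x(k-x)$ is strictly increasing for $x\leq k/2$, we get $\varepsilon<(\leq)\ t\leq\delta$, and Theorem \ref{thm.main} applies.

For the last assertions, suppose that $d$ takes values in $\frac1N\Z$. This always holds with $N=H^n$, and it holds with $N=1$ under the divisibility assumption. If $A$ has rank $s$, then $\mu(A)-\mu(E)$ lies in $\frac1{Nrs}\Z$ for $0<s<r$, and in $\frac1{Nr}\Z$ for $s=r$. Hence $\delta\geq\frac1{Nr(r-1)}$.
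\end{proof}

\begin{Rem}
The identity \eqref{identity} also describes the borderline case. If \eqref{hyp} holds and $Q$ is a proper quotient of $E|_D$ of the same slope, then every HN factor of $G$ has slope $a$ or $b$ and has $\tD=0$.

Irreducibility of $D$ was used only in Lemma \ref{lem.RR}, to make $\ch_1(Q).K_X.H^{n-2}$ proportional to $d(Q)$. When $K_X$ is numerically a multiple of $H$ this is automatic, and Theorem \ref{thm.main} then holds for every $D\in|kH|$.
\end{Rem}

\begin{Ex}\label{ex.sharp}
Let $H$ be a line in $\PP^2$, let $C$ be a smooth plane curve of degree $k$, and let $Z\subset C$ consist of $\ell\geq1$ distinct points. Since $H^0(\cO_{\PP^2}(-2))=0$, the Serre construction \cite[Theorem 5.1.1]{HL} gives a vector bundle $E$ in an extension
\begin{equation*}
0\to\cO_{\PP^2}\to E\to I_Z(1)\to0.
\end{equation*}
It is $\mu$-stable because $H^0(E(-1))=0$. We have $\mu(E)=\delta(E)=\frac12$ and $\tD(E)=\ell-\frac14$, so Corollary \ref{cor.explicit} shows that $E|_C$ is (semi)stable for $k>(\geq)\ 2\ell$. The converse also holds. Indeed, the given section of $E$ vanishes exactly along $Z$, so the bundle $E|_C$, of rank $2$ and degree $k$, contains the line bundle $\cO_C(Z)$ of degree $\ell$.
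\end{Ex}

\begin{Rem}\label{rem.normalisation}
In Example \ref{ex.sharp} take a sextic $C$ and $\ell=6$, so that $E|_C$ is unstable, and change the polarisation to $H=C$. Then $k=1$ and $\tD(E)=\frac{23}{144}$. If slopes were not divided by $H^n$, we would have $\delta(E)=3$, and both inequalities of \cite[Theorem 1.1]{Fey} would hold strictly. So that theorem has to be read with the normalised slope used here.
\end{Rem}

\end{document}
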